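\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}
\title[Large solutions with horizontal viscosity]
{Uniform Sobolev bounds for large solutions of the two-dimensional
Navier--Stokes equations with horizontal viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-dimensional (2D) Navier--Stokes equations with only horizontal
viscosity have global smooth solutions. Whether the derivatives of the
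vorticity stay bounded in time on the whole plane has been understood only
for small data. We settle this question for generic localized vorticities
of arbitrary size. If the initial vorticity is a Schwartz function, the
energy is finite and the vertical impulse is not zero, then every Sobolev
norm of the velocity is $O(t^{-1/4+\eps})$. Without the condition on the
impulse, the Sobolev norms grow at most polynomially. As for damped
equations, the proof reduces the problem to the smallness of one
scale-invariant quantity. We show that the flow itself makes this quantity
small.
\end{abstract}

\maketitle

\section{Introduction}

We study the large-time behavior of the 2D incompressible Navier--Stokes
equations with horizontal viscosity,
\begin{equation}\label{ns}
\begin{cases}
\p_t \bu+(\bu\cdot\na)\bu+\na p=\nu\,\p_x^2\bu, \quad (x,y)\in\R^2,\ t>0,\\
\na\cdot\bu=0,\\
\bu|_{t=0}=\bu_0,
\end{cases}
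\end{equation}
where $\bu=(u,v)$ is the velocity, $p$ the pressure and $\nu>0$. If
$\nu\p_x^2$ is replaced by $-\nu|\p_x|^{2s}$, one obtains a family of
systems that joins the damped Euler equations ($s=0$) to (\ref{ns})
($s=1$).

\vskip .1in
Anisotropic viscosity is common in models of geophysical flows \cite{Pe}.
The system (\ref{ns}) is globally well posed (see, e.g., \cite{LZZ}), but
time-independent bounds in $H^2$ and beyond are a well-known problem on
$\R^2$ \cite{BPW,DWXZ}. When $x$ is periodic, a Poincar\'e inequality is
available. Such bounds were then obtained by Dong, Wu, Xu and Zhu
\cite{DWXZ} for small data and, in a channel, by Cao and Guo \cite{CG} for
large data. On $\R^2$, Wang, Wu and Zhu \cite{WWZ} and Shen, Wu and Zhu
\cite{SWZ} treated small data for $0\le s<1$. The closest work is the very
recent stability theorem of Paicu and Zhu \cite{PZ} for $s=1$, stated with
the two variables exchanged. To our knowledge, all results of this kind on
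$\R^2$ concern perturbations of the state of rest. For the full Laplacian,
in contrast, the large-time behavior is known for data of any size
\cite{GW}.

\vskip .1in
The obstacle can be seen in the equation of the vorticity $\om=v_x-u_y$,
$$
\p_t\om+\bu\cdot\na\om=\nu\,\p_x^2\om.
$$
All Lebesgue norms of $\om$ are nonincreasing. The equation of $\om_y$,
however, contains the stretching term $u_x\om_y$. Even for the linearized
equation, $u_x$ is in general of size $1/t$, which is not integrable. The
viscosity damps the $L^2$ norm of a localized function at the rate
$1/(4t)$. The two effects have the same order, and for large data one would
expect the stretching to win.

\vskip .1in
Our scheme resembles that in the paper of Adhikari, Cao, Wu and Xu \cite{ACWX} on
the damped Boussinesq equations. They control a whole scale of norms by
linear differential inequalities whose coefficient is a single critical
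norm. The critical norms obey a closed system of their own, and only they
have to be small compared with the damping. Their coefficient is
$\|\na\bu\|_{\mathring B^0_{\infty,1}}$. Ours is $\|\bu\|_{L^\infty}^2$, it
has to be small compared with $1/t$, and its closed inequality is a
comparison with the Burgers equation. The new point is that the smallness
need not be assumed.

\begin{thm}\label{main}
Let $\nu>0$. Let $\om_0$ be a Schwartz function with $\int\om_0=0$, let
$\bu_0=\na^\perp\Delta^{-1}\om_0$, and let $\bu=(u,v)$ be the solution of
(\ref{ns}). If
\begin{equation}\label{imp}
I\equiv\int_{\R^2}x\,\om_0(x,y)\,dxdy\neq0,
\end{equation}
then, for every integer $k\ge0$ and every $\eps>0$,
\begin{equation}\label{concl}
\|\bu(t)\|_{H^k}\le C_{k,\eps}(1+t)^{-\frac14+\eps}
\qquad\mbox{and}\qquad
\lim_{t\to\infty}\sqrt t\,\|u(t)\|_{L^\infty}=0.
\end{equation}
Whether or not (\ref{imp}) holds, there are exponents $N_k$ such that, for
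$t\ge1$,
\begin{equation}\label{general}
\|\bu(t)\|_{L^2}\le Ct^{-\frac14},\qquad
\|u(t)\|_{L^\infty}\le Ct^{-\frac12},\qquad
\|\bu(t)\|_{H^k}\le C_kt^{N_k}.
\end{equation}
The constants and the exponents $N_k$ depend on $\nu$ and $\om_0$.
\end{thm}

No smallness or symmetry is required. The condition $\int\om_0=0$ says that
the energy is finite. Up to sign, $I$ is the vertical component of the
impulse, and (\ref{imp}) defines an open and dense set of such vorticities.
It produces a tail $v\approx I/(2\pi x^2)$ on every horizontal line, so it
excludes integrable velocities. The tail tilts horizontal layers, and the
horizontal viscosity then acts across them. This effect is nonlinear: for
the linearized equation, $\sqrt t\,u(0,y,t)$ tends to a nonzero multiple of
$\int u_0(x,y)\,dx$. We do not claim that the constants in (\ref{concl})
are controlled by $\|\bu_0\|_{H^k}$.

\vskip .1in
Can (\ref{imp}) be dropped? It cannot be dropped from the second assertion
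in (\ref{concl}). Let $\om_0\not\equiv0$ be odd in $y$ and nonnegative for
$y>0$. These properties and the mass of $\om$ in $\{y>0\}$ are preserved,
and
$$
u(x,0,t)=\frac1\pi\int_{y'>0}\frac{y'\,\om(x',y',t)}{(x-x')^2+y'^2}\,dx'dy'.
$$
By (\ref{xmom}) and (\ref{ymom}) below, half of this mass lies within
distance $C\sqrt t$ of the origin. Integration over $|x|\le 2C\sqrt t$
gives $\|u(t)\|_{L^\infty}\ge ct^{-1/2}$.

\vskip .1in
Section 2 contains the proof of Theorem \ref{main}. The appendix states the
classical facts that are used in it.

\vskip .3in
\section{Proof of Theorem \ref{main}}

The proof has five steps. The first gives a scale-invariant bound for data
of any size. The second proves the decay of the energy and a local $L^1$
bound for $u$. The third shows that the pressure can be neglected in the
equation of $u$. The fourth, which is the only step that uses (\ref{imp})
directly, shows that diffusing fluid particles can be steered up and down.
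The last step combines this with a comparison principle to prove that the
critical quantity tends to zero.

\vskip .1in
By scaling we take $\nu=1$. We write $\|\cdot\|_q$ for the $L^q$ norm in
the space variables on which a function depends, and
$\|\cdot\|=\|\cdot\|_2$. Set
$$
\cD=\p_t+\bu\cdot\na-\p_x^2,\qquad E=\|\bu\|^2,\qquad D=\|\bu_x\|.
$$
Then $\cD\om=0$, $\cD u=-p_x$ and
\begin{equation}\label{basic}
E'=-2D^2,\qquad \frac{d}{dt}\|\om\|^2=-2\|\om_x\|^2,\qquad
\|\om\|_\infty\le\|\om_0\|_\infty.
\end{equation}
As for the Euler equations \cite{MB}, the last bound gives a unique global
solution in every $H^k$. By weighted energy estimates, $\om$ and all other
solutions of $\cD\vartheta=0$ with Schwartz data remain Schwartz, locally
uniformly in time. In particular $\bu=O((1+x^2+y^2)^{-1})$ on bounded time
intervals. This justifies the computations below.

\vskip .1in
We begin with the differential inequality that identifies the critical
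quantity. Bounds of this type at the $H^2$ level were used by Cao and Wu
\cite{CW}.

\begin{prop}\label{diff}
Let $\|f\|_{H^k}^2=\|f\|^2+\|\na^kf\|^2$. For every even $k\ge2$,
\begin{equation}\label{hk}
\frac{d}{dt}\|\bu\|_{H^k}^2+\|\bu_x\|_{H^k}^2
\le C_k\|\bu\|_\infty^2\|\bu\|_{H^k}^2.
\end{equation}
If $\cD\vartheta=0$ and $k\in\{1,2\}$, then
\begin{align}
\frac{d}{dt}\|\vartheta\|_{H^k}^2+\|\vartheta_x\|_{H^k}^2
&\le C\|\bu\|_\infty^2\|\vartheta\|_{H^k}^2\notag\\
&\quad+C\|\bu\|_{C^2}\big(\|\vartheta\|_{H^{k-1}}
+\|\vartheta_x\|_{H^{k-1}}\big)\|\vartheta\|_{H^k}.\label{pass}
\end{align}
\end{prop}

\begin{proof}
Since $\na v=(v_x,-u_x)$, each commutator term in the energy estimate for
$\na^k\bu$ has the form $\int\p^af\,\p^bg_x\,h$. Here $f,g\in\{u,v\}$,
$|a|+|b|=k$, and $h$ is a component of $\na^k\bu$. Let $\mathcal B$ be the
bilinear multiplier with symbol $(i\xi)^a(i\eta)^b/(|\xi|^k+|\eta|^k)$, and
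let $\Lambda=(-\Delta)^{1/2}$. Then
$\p^af\,\p^bg_x=\mathcal B(\Lambda^kf,g_x)+\mathcal B(f,\Lambda^kg_x)$.
After an integration by parts, the term equals
$$
\int\big[-\mathcal B(\Lambda^kf,g)\,h_x-\mathcal B(\Lambda^kf_x,g)\,h
+\mathcal B(f,\Lambda^kg_x)\,h\big].
$$
By Lemma \ref{cm}, this is at most
$C\|\bu\|_\infty\|\bu\|_{H^k}\|\bu_x\|_{H^k}$, which gives (\ref{hk}).

For $\vartheta$, the terms that contain a derivative of $u$ or two
derivatives of $v$ are bounded by the last line of (\ref{pass}). The
remaining terms are integrals of $v_x$ or $u_x$ times two derivatives of
$\vartheta$ of order $k$. Integration by parts in $x$ bounds them by
$C\|\bu\|_\infty\|\vartheta\|_{H^k}\|\vartheta_x\|_{H^k}$.
\end{proof}

Fix a Schwartz function $\theta_0\ge|\om_0|$, and let $\theta$ solve
$\cD\theta=0$ with this datum. Then $|\om|\le\theta$, and
$\Gamma=\int\theta$ is constant. Define
$$
m(x,t)=\int_\R\theta\,dy,\qquad
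r(x,t)=\|\bu(x,\cdot,t)\|_{L^2_y}^{1/2}\,\|\bu_x(x,\cdot,t)\|_{L^2_y}^{1/2}.
$$
Let $\psi=\Delta^{-1}\om$, so that $\bu=(-\psi_y,\psi_x)$. From now on a
hat denotes the Fourier transform in $x$ only,
$\widehat f(\xi)=\int e^{-ix\xi}f\,dx$.

\begin{lemma}\label{elem}
The following bounds hold.
\begin{enumerate}
\item $|u|\le m+r$, $|v|\le r$, $\|r\|^2\le E^{1/2}D$ and
$\|r\|_\infty^2\le E^{1/4}D\|\om_x\|^{1/2}$.
\item $\psi_t-\psi_{xx}=uv+\cR$, where
\begin{gather*}
\|p\|+\|uv\|+\|\cR\|\le CE^{1/2}D,\\
\sup_y\|\cR(\cdot,y)\|\le CE^{1/4}D^{3/2},\qquad
|\widehat\cR(\xi,y)|\le C|\xi|E.
\end{gather*}
\item $\|p\|_q\le C_q\|u\|_qD$ for $2<q<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the inequality $\sup f^2\le\int|ff'|$ on $\R$. Since
$u_y=v_x-\om$, the quantity $\mu=\sup_y|u|$ satisfies $\mu^2\le\mu m+r^2$.
Since $v_y=-u_x$, we have $v^2\le r^2$. The bound for $\|r\|$ is the
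Cauchy--Schwarz inequality. The last bound follows from
\begin{equation}\label{agmon}
\sup_x\|\bu\|_{L^2_y}^2\le E^{1/2}D,\qquad
\sup_x\|\bu_x\|_{L^2_y}^2\le D\|\om_x\|.
\end{equation}

(2) A direct computation gives
\begin{align*}
\cR&=\Delta^{-1}\big[\p_x\p_y(u^2-v^2)-2\p_x^2(uv)\big],\\
p+v^2&=-\Delta^{-1}\big[\p_x^2(u^2-v^2)+2\p_x\p_y(uv)\big].
\end{align*}
The transforms of both functions are therefore bounded by
$$
C|\xi|\int e^{-|\xi||y-y'|}\,|\widehat{\bu\otimes\bu}(\xi,y')|\,dy'.
$$
This gives the pointwise bound. By Minkowski's inequality, their
$L^2(\R^2)$ norms are at most
$C\int\|\bu\otimes\bu\|_{\dot H^{1/2}_x}dy'$, and their $L^2$ norms on each
horizontal line are at most $C\int\|\bu\otimes\bu\|_{\dot H^1_x}dy'$. The
two integrands are bounded by $C\|\bu\|_{L^2_x}\|\bu_x\|_{L^2_x}$ and
$C\|\bu\|_{L^2_x}^{1/2}\|\bu_x\|_{L^2_x}^{3/2}$, and we apply H\"older's
inequality. Finally,
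$\|v\bu\|\le\|r\|\sup_x\|\bu\|_{L^2_y}\le E^{1/2}D$.

(3) We have $-\Delta p=2\na\cdot(u\,\bu_x)$. Apply the
Hardy--Littlewood--Sobolev and H\"older inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants may depend on $\om_0$, but never on the time parameters $t$ and
$T\ge1$.

\vskip .1in
{\bf Step 1. A scale-invariant bound}. We first show that
\begin{equation}\label{mbd}
\|m(t)\|\le Ct^{-1/4}.
\end{equation}
Integrating $\cD\theta=0$ in $y$ gives
\begin{equation}\label{meq}
m_t+j_x=m_{xx},\qquad j=\int u\theta\,dy,\qquad |j|\le m^2+rm.
\end{equation}
Since $\int_0^\infty\|r\|^4dt<\infty$, we may move the origin of time, for
the proof of (\ref{mbd}), so that $\|r\|_{L^4(0,\infty;L^2)}\le\eta\le1$.
We shall choose $\delta$, $K$ and $\eta$ in this order, depending only on
$\Gamma$. Suppose that $\|m(t)\|\le2Kt^{-1/4}$ on $(0,t_1]$. This is true
for small $t_1$.

We double the space variable, as in Kruzhkov \cite{Kr}. Fix $x$ and put
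$Z(h,t)=\int_{x-h}^{x+h}m$ for $h\ge0$. Since $Z_h=m(x+h)+m(x-h)$,
(\ref{meq}) implies
$$
(\p_t-\p_h^2)(e^Z-1)=e^Z(Z_t-Z_{hh}-Z_h^2)
\le e^\Gamma\sum_\pm(rm)(x\pm h,t).
$$
The function $e^Z-1$ vanishes at $h=0$ and is at most $e^\Gamma$.
Duhamel's formula on the half-line, started at time $t/2$, gives
$$
Z(h,t)\le Ce^\Gamma\Big(\frac h{\sqrt t}
+\int_{t/2}^t\frac{\|r\|\,\|m\|}{\sqrt{t-s}}\,ds\Big)
\le Ce^\Gamma\Big(\frac h{\sqrt t}+K\eta\Big).
$$
If $K\eta\le\delta$, then $m(t)$ has mass at most $Ce^\Gamma\delta$ on each
interval of length $\delta\sqrt t$. Summing (\ref{gn}) over a partition
into such intervals, we can fix $\delta$ so that
$$
\|m\|_4^2\le\frac18\Big(\|m_x\|+\frac{\|m\|}{\delta\sqrt t}\Big).
$$
Also $\|rm\|\le\|r\|\,\|m\|^{1/2}\|m_x\|^{1/2}$. The energy estimate for
(\ref{meq}) then reads
$$
\frac d{dt}\|m\|^2+\|m_x\|^2
\le C\Big(\|r\|^4+\frac1{\delta^2t}\Big)\|m\|^2.
$$
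Lemma \ref{nash} on $[t/2,t]$ gives $\|m(t)\|\le C(\Gamma)t^{-1/4}$ on
$(0,t_1]$. Take $K=C(\Gamma)$ and $\eta=\min\{1,\delta/K\}$. A continuity
argument proves (\ref{mbd}).

Put $M=m+2r$, so that $|\bu|\le M$. By (\ref{mbd}),
\begin{equation}\label{crit}
\int_T^{2T}\|M\|^4dt\le C.
\end{equation}
If $n$ is the vertical integral of any nonnegative Schwartz solution of
$\cD\vartheta=0$, its flux is bounded by $Mn$. Hence
\begin{equation}\label{neq}
\frac d{dt}\|n\|^2+\|n_x\|^2\le C\|M\|^4\|n\|^2.
\end{equation}
By (\ref{agmon}), we also have $\|\bu\|_4^4\le\|M\|^2E^{1/2}D$. Therefore
\begin{equation}\label{l4}
\int_T^{2T}\|m_x\|^2dt\le CT^{-1/2},\qquad
\int_T^{2T}\|\bu\|_4^4\,dt\le CE(T).
\end{equation}

The function $\theta/\Gamma$ is the density of the diffusion
$dX=u\,dt+\sqrt2\,dB$, $dY=v\,dt$, where $B$ is a Brownian motion. If this
diffusion starts from any point at a time $s\in[T,2T]$, the density of
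$X_t$ has $L^2$ norm at most $C(t-s)^{-1/4}$ for $s<t\le2T$. This follows
from (\ref{crit}), (\ref{neq}) and Lemma \ref{nash} by approximating the
point mass. H\"older's inequality and Lemma \ref{khas} now give, for
$f\ge0$ and every integer $l\ge1$,
\begin{equation}\label{occ}
\Big\|\int_T^{2T}f(X_t,t)\,dt\Big\|_{L^l(\PP)}
\le C_lT^{1/2}\|f\|_{L^4(T,2T;L^2)}.
\end{equation}
We take $f=M$ and sum over dyadic intervals to obtain
\begin{equation}\label{xmom}
\int|x|^l\theta\,dxdy\le C_l\,t^{l/2},\qquad t\ge1.
\end{equation}

\vskip .1in
{\bf Step 2. Decay of the energy}. We start with decay at some positive
rate. Let $W=\int(1+x^2)^{1/2}|\bu|^2$. The local energy identity and
$\|p\|_{3/2}\le C\|\bu\|_3^2$ give $W'\le CE^{1/2}(\|\bu\|_4^2+D)$. Write
$E_i=E(2^i)$. By (\ref{l4}), there is $A>0$ such that
$$
\sup_{[2^i,2^{i+1}]}W\le2^{i/2}P_i,\qquad
P_i\equiv2^{-i/2}W(2^i)+AE_i.
$$
In particular, $P_{i+1}\le2^{-1/2}P_i+AE_{i+1}$. Splitting the energy at
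$|x|=\ell$ and using (\ref{agmon}), we find $E\le2W/\ell+4\ell^2D^2$.
Choose $\ell=20A\,2^{i/2}$ and average over $[2^i,2^{i+1}]$. This gives
$2AE_{i+1}\le P_i/5+A'(E_i-E_{i+1})$ with a constant $A'$. Hence
$$
P_{i+1}+(A'+A)E_{i+1}\le\big(2^{-1/2}+\tfrac15\big)P_i+A'E_i.
$$
Thus $P_i+(A'+A)E_i$ decays geometrically, and for some
$\gamma\in(0,\frac12)$,
\begin{equation}\label{gam}
E(t)\le Ct^{-\gamma}.
\end{equation}

We now show that (\ref{gam}), for any $\gamma\in(0,\frac12)$, improves
itself. Let $t\ge1$. We have $v_t-v_{xx}=\p_x\mathcal F$ with
$\mathcal F=uv+\cR$, and $\int_T^{2T}\|\mathcal F\|^2\le CE(T)^2$ by Lemma
\ref{elem}. Since $\int\om_0=0$, the full Fourier transform of $v_0$ is
$O(|\xi_1|/|\xi|)$, so $\|e^{t\p_x^2}v_0\|\le Ct^{-1/2}$. Duhamel's formula
yields
\begin{equation}\label{vdec}
\|v(t)\|\le\frac C{\sqrt t}\Big(1+\int_0^{t/2}\|\mathcal F\|\Big)
+C\Big(\int_{t/2}^t\|\mathcal F\|^2\Big)^{1/2}\le Ct^{-\gamma}.
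\end{equation}
The function $f=\sup_y|v|$ satisfies $\|f\|^2\le\|v\|D$. Inserting it in
(\ref{occ}) gives
\begin{equation}\label{ymom}
\int|y|^l\theta\,dxdy\le C_l\,t^{l(1/2-3\gamma/4)}.
\end{equation}
With $\epsilon=\gamma/50$, set
$$
H=t^{1/2-3\gamma/4+\epsilon},\qquad S=t^{1/2+\epsilon},\qquad
\lambda=t^{-1/2-\gamma/2}.
$$
By (\ref{xmom}) and (\ref{ymom}), the integrals $\int_{|x|>S}\theta$ and
$\int_{|y|>H}y^2\theta$ decay faster than any power of $t$. Integrating the
identity $\p_y\int(u^2-v^2)\,dx=-2\int u\om\,dx$ twice, we obtain
\begin{equation}\label{out}
\int_{|y|>H}u^2\le\|v\|^2+2\int_{|y|>H}|y\,u\,\om|\le Ct^{-2\gamma}.
\end{equation}
The last integral was estimated by the Cauchy--Schwarz inequality and
$\om^2\le C\theta$.

Since $u$ need not be integrable, we use the regularized $L^1$ norm
$$
N(t)=\int\Phi(u,\lambda)\,dxdy,\qquad
\Phi(u,\lambda)=\sqrt{u^2+\lambda^2}-\lambda.
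$$
Here $0\le\Phi_{uu}\le1/\lambda$ and
$|\Phi_\lambda|\le\min\{1,u^2/\lambda^2\}$. From $\cD u=-p_x$,
$$
N'=\int\Phi_{uu}\,(p\,u_x-u_x^2)+\lambda'\int\Phi_\lambda
\le\frac{\|p\|^2}{4\lambda}
+\frac1t\int\min\Big\{\lambda,\frac{u^2}\lambda\Big\}.
$$
Divide the plane into the box $\{|x|\le S,\,|y|\le H\}$, the rest of the
strip $\{|y|\le H\}$, and $\{|y|>H\}$. In the second region we use
$|u|\le m+r$, and in the third we use (\ref{out}). The result is
$$
\int\min\Big\{\lambda,\frac{u^2}\lambda\Big\}
\le C\Big(\lambda SH+H\int_{|x|>S}m\,dx
+\frac{HE^{1/2}D}\lambda+\frac{t^{-2\gamma}}\lambda\Big).
$$
Recall that $\int_T^{2T}E^{1/2}D\le CT^{1/2-\gamma}$ and
$\int_T^{2T}\|p\|^2\le CT^{-2\gamma}$. It follows that $N$ increases by at
most $CT^{1/2-5\gamma/4+2\epsilon}$ on $[T,2T]$. Therefore
\begin{equation}\label{Nbd}
N(t)\le C\big(1+t^{1/2-6\gamma/5}\big).
\end{equation}
Since $u^2\le(2\lambda+|u|)\Phi$, we have, for $b\ge1$ and $t\ge T$,
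$$
\|u\|^2\le3b\,T^{-1/2}N+b^{-2}T\|u\|_4^4.
$$
Average over $[T,2T]$, use (\ref{l4}) and (\ref{vdec}), and fix $b$ large.
Then
$$
E(2T)\le\tfrac12E(T)+CT^{-\gamma'},\qquad
\gamma'=\min\{\tfrac12,\tfrac65\gamma\}.
$$
So (\ref{gam}) holds with $\gamma'$ in place of $\gamma$. After finitely
many iterations,
\begin{equation}\label{sharp}
E(t)\le Ct^{-1/2}.
\end{equation}

We now use the preceding estimates with $\gamma=4/9$. Then $N\le C_1$ for
some constant $C_1$, $\lambda=t^{-13/18}$, $H\le t^{1/5}$, and
\begin{equation}\label{far}
\|v\|^2+\int_{|y|>t^{1/5}}(u^2+|\om|)\le Ct^{-8/9}.
\end{equation}
Fix $\rho\ge1$, and let $J$ be any interval of length at most
$\rho t^{1/3}$. Use $|u|\le\Phi+\lambda$ where $|y|\le t^{1/5}$, and
(\ref{far}) elsewhere. This gives
\begin{equation}\label{strip}
\int_J\int_{|x|\le\rho\sqrt t}|u|\,dxdy
\le C_1+C\rho\,\big(t^{-1/45}+t^{-1/36}\big).
\end{equation}
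It is essential that $C_1$ does not depend on $\rho$.

\vskip .1in
{\bf Step 3. Removal of the pressure}. By Lemma \ref{elem},
(\ref{basic}) and (\ref{sharp}), we have
$\int_T^{2T}\|r\|_\infty^2\le CT^{-1/8}$. Together with
$\|m\|_\infty^2\le\|m\|\,\|m_x\|$ and Step 1, this gives
\begin{equation}\label{linf}
\int_T^{2T}\|u\|_\infty^2\,dt\le C,\qquad
\int_T^{2T}\|v\|_\infty^2\,dt\le CT^{-1/8}.
\end{equation}
Now (\ref{hk}) implies $\|\bu(t)\|_{H^k}\le C_kt^{N_k}$ for $t\ge1$.

Call a time $s$ \emph{good} if
$$
D(s)^2+\|m_x(s)\|^2\le Cs^{-3/2},\qquad\|\om_x(s)\|^2\le Cs^{-1}.
$$
For a suitable $C$, every interval $[T,2T]$ contains a good time. On a
half-line, $\sup m^{3/2}\le\frac32(\int m)^{1/2}\|m_x\|$. Using
(\ref{xmom}) with $l=6$ and Lemma \ref{elem}, we find that at good times
\begin{equation}\label{env}
|u(x,y,s)|\le\frac{Cs^{-1/2}}{1+x^2/s}+Cs^{-9/16}.
\end{equation}

Fix $L>1$. For $T\ge2$, let $\widetilde u$ solve $\cD\widetilde u=0$ with
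$\widetilde u(T)=u(T)$. We claim that
\begin{equation}\label{nop}
\sup_{T\le t\le LT}\|u(t)-\widetilde u(t)\|_\infty\le C_LT^{-2/3}.
\end{equation}
Both $w=u$ and $w=u-\widetilde u$ solve $\cD w=-p_x$. Multiply by
$|w|^{q-2}w$ with $q>2$, and integrate the pressure term by parts. By Lemma
\ref{elem},
$$
\frac d{dt}\|w\|_q^2\le\frac{q-1}2\|p\|_q^2\le C_qD^2\|u\|_q^2.
$$
First take $w=u$ and start from a good time in $[T/2,T]$. This gives
$\|u(t)\|_q\le C_qT^{-1/2+1/q}$ for $t\ge T$. Then take $w=u-\widetilde u$.
By (\ref{sharp}),
$$
\|w(t)\|_q\le C_qT^{-3/4+1/q}.
$$
The $L^2$ identity for $\widetilde u$, followed by (\ref{pass}) for $k=1,2$
and (\ref{linf}), shows that $\|w\|_{H^2}\le C_LT^{N'}$ on $[T,LT]$ for
some $N'$. Since
$$
\|w\|_\infty\le C_q\|w\|_q^{q/(q+2)}\|w\|_{H^2}^{2/(q+2)},
$$
a sufficiently large $q$ gives (\ref{nop}).

Apply (\ref{nop}) with $L=2$ and a good time $T=s$. The maximum principle
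for $\widetilde u$ gives $|u|\le Cs^{-1/2}$ on $[s,2s]$. Hence
$e^{C(t-s)/s}(1+x^2/s)^{-1}$ is a supersolution of $\cD$ there, for a large
$C$. A second application of the maximum principle extends (\ref{env}) to
all times $s\ge1$. This completes the proof of (\ref{general}).

\vskip .1in
{\bf Step 4. Vertical steering}. From now on assume (\ref{imp}). For large
$T$, we rescale $x$ and $t$ but not $y$:
$$
(U,V,\Psi)(x,y,t)=(\sqrt T\,u,\ Tv,\ \sqrt T\,\psi)(\sqrt T\,x,y,Tt).
$$
Then $U=-\Psi_y$, $V=\Psi_x$, and $T\cD$ becomes
$\cD_T=\p_t+U\p_x+V\p_y-\p_x^2$. Put
$G(x,t)=\|U_x(x,\cdot,t)\|_{L^2_y}$. By (\ref{general}) and (\ref{basic}),
for $\frac12\le t\le4$,
\begin{equation}\label{s1}
|U|\le C,\qquad\|G\|_{L^2_{x,t}}\le C,\qquad
|V(x,y,t)-V(x,y',t)|\le|y-y'|^{1/2}G(x,t).
\end{equation}

\emph{An upper bound for $V$.} Let a bar denote the vertical average over
$[y,y+T^{1/3}]$. By (\ref{strip}), for each fixed $\rho$,
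\begin{equation}\label{avg}
\int_{|x|\le\rho}|\Psi-\overline\Psi|\,dx\le C_1+o(1)
\qquad\mbox{as }T\to\infty,
\end{equation}
uniformly in $y\in\R$ and $t\in[\frac12,4]$. We also have
\begin{equation}\label{psi0}
\widehat\psi_0(\xi,y)=-\frac1{2|\xi|}\int
e^{-|\xi||y-y'|-i\xi x'}\om_0(x',y')\,dx'dy'.
\end{equation}
This function is bounded, because $\int\om_0=0$. Next,
$|\widehat{\overline{uv}}|\le T^{-1/3}\|u\|\,\|v\|$. Lemma \ref{elem},
(\ref{sharp}), (\ref{far}) and Duhamel's formula therefore give
\begin{align}
&\big|\widehat{\overline\Psi}(\xi,y,t)
-e^{-t\xi^2}\,\widehat{\overline\psi}_0(\xi/\sqrt T,y)\big|\notag\\
&\qquad\le C\int_0^te^{-(t-s)\xi^2}
\big(|\xi|s^{-1/2}+T^{-1/36}s^{-25/36}\big)\,ds.\label{duh}
\end{align}
In particular $\|\overline\Psi(\cdot,y,t)\|\le C$. With (\ref{avg}), this
bounds $\Psi(\cdot,y,t)$ in $L^1(-\rho,\rho)$.

For fixed $y$, we have $\Psi_t-\Psi_{xx}-U\Psi_x=\cR_T$, where $\cR_T$ is
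the rescaled function $T^{3/2}\cR$. By Lemma \ref{elem} and (\ref{sharp}),
$\int_{1/2}^4\|\cR_T(\cdot,y,t)\|\,dt\le C$. Let $\chi(x,t)$ be a cutoff
that has compact support in $x$, vanishes at $t=\frac12$ and equals $1$ on
$[-\rho,\rho]\times[1,4]$. Then $f=\chi^3\Psi(\cdot,y,\cdot)$ satisfies
$$
\frac d{dt}\|f\|^2+\|f_x\|^2\le C\int\chi^4\Psi^2dx+2\|\cR_T\|\,\|f\|.
$$
Moreover,
$\int\chi^4\Psi^2\le\|\chi\Psi\|_1\|f\|_\infty
\le C_\rho\|f\|^{1/2}\|f_x\|^{1/2}$. By Gronwall's inequality,
\begin{equation}\label{s2}
\sup_y\int_1^4\int_{|x|\le\rho}V(x,y,t)^2\,dxdt\le C_\rho.
\end{equation}

\emph{$V$ takes both signs.} We claim that there are probability densities
$g_\pm\in C_c^\infty(\R)$ and $c_1>0$ such that, for large $T$,
\begin{equation}\label{s3}
\mp\int g_\pm(x-b)\,V(x,y,t)\,dx\ge c_1
\end{equation}
whenever $|b|\le1$, $|y|\le3T^{1/3}$ and $1\le t\le2$. In (\ref{psi0}),
the real part is even in $\xi$, and the imaginary part equals
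$\frac I2\operatorname{sgn}\xi+O(|\xi|(1+|y|))$. So (\ref{duh}) implies
$$
e^{ib\xi}\,\widehat{\overline\Psi}
=\frac{iI}2\operatorname{sgn}\xi+(\mbox{a bounded even function of }\xi)
+O(|\xi|+T^{-1/36}).
$$
For even $g\in C_c^\infty$, Parseval's identity and (\ref{avg}) give
\begin{equation}\label{test}
\Big|\int g(x-b)V\,dx+\frac I2\,Q(g)\Big|
\le C_1\|g'\|_\infty+C\int\xi^2|\widehat g|\,d\xi+o(1),
\end{equation}
where
$$
Q(g)=\frac1{2\pi}\int|\xi|\,\widehat g\,d\xi
=\frac1\pi\int\frac{g(0)-g(x)}{x^2}\,dx.
$$
Even mollifications of the densities $(1-|x|)_+$ and $3|x|(1-|x|)_+$ have
derivatives bounded by $3$. As the mollification scale tends to zero, their
values of $Q$ tend to $+\infty$ and $-\infty$, respectively. Choose one of
each kind with $\frac12|IQ(g)|>3C_1+1$, and replace it by
$\ell^{-1}g(x/\ell)$. Both $Q(g)$ and $\|g'\|_\infty$ are multiplied by
$\ell^{-2}$, whereas $\int\xi^2|\widehat g|$ is multiplied by $\ell^{-3}$.
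For a large fixed $\ell$, (\ref{test}) proves (\ref{s3}). Fix $R\ge1$ such
that $g_\pm$ are supported in $\{|x|\le R-1\}$.

\emph{Backward particles.} The backward particle started from $(x,y)$ at
time $t_0$ solves
\begin{equation}\label{back}
\begin{cases}
dX_s=-U(X_s,Y_s,t_0-s)\,ds+\sqrt2\,dB_s,& X_0=x,\\
dY_s=-V(X_s,Y_s,t_0-s)\,ds,& Y_0=y.
\end{cases}
\end{equation}
We claim that there are $c_0,K_0,p_0>0$ with the following property. If $T$
is large, $t_0=2$ and $|x|\le\sqrt2R$, then
\begin{equation}\label{stay}
\PP\big(|X_1|\le R,\ |Y_1-y|\le K_0\big)\ge p_0.
\end{equation}
If in addition $|y|\le2T^{1/3}$, then, for either sign,
\begin{equation}\label{steer}
\PP\big(|X_1|\le R,\ c_0\le\pm(Y_1-y)\le K_0\big)\ge p_0.
\end{equation}
The argument follows the idea of the Stroock--Varadhan support theorem
\cite{SV}, but it may use only the bounds (\ref{s1}), (\ref{s2}) and
(\ref{s3}).

The second equation in (\ref{back}) defines $Y$ for any continuous path
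$X$. Let $2\le t_0\le4$, and consider first $X=\zeta+\sqrt2B$ on
$[0,t_0-1]$, with $\zeta$ deterministic. For $A\subset[0,t_0-1]$, put
$$
F=\big(|V(\cdot,y,\cdot)|+G\big)\mathbf 1_{[-3R,3R]},\qquad
\cI(A)=\int_AF(X_s,t_0-s)\,ds.
$$
The heat kernel at time $s$ has $L^2$ norm $Cs^{-1/4}$. Hence Lemma
\ref{khas} gives, uniformly in $\zeta$,
\begin{equation}\label{IA}
\|\cI(A)\|_{L^l(\PP)}\le C_l|A|^{1/4}\|F\|_{L^2(\R\times(t_0-A))}
\le C_l'|A|^{1/4}.
\end{equation}
Let $\cI=\cI([0,t_0-1])$ and $Y^*=\sup|Y-y|$. If $\sup|X|\le3R$, then
(\ref{s1}) gives $Y^*\le\cI+\sqrt{Y^*}\,\cI$, and so
\begin{equation}\label{ystar}
Y^*\le2\cI+\cI^2.
\end{equation}

Now let $t_0=2$. Divide $[0,1]$ into intervals $A_i=[s_i,s_{i+1}]$ of
length $h$, and let $Z_i$ be independent random variables with density
$g_\pm$. Define a continuous path $\zeta$ with $\zeta(0)=x$ as follows. It
moves linearly to $Z_i$ during $[s_i,s_i+h^2]$ and stays there during the
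rest $A_i'$ of $A_i$. Let $\beta$ be an independent copy of $\sqrt2B$,
conditioned on $\sup_{[0,1]}|\beta|\le1$, and put $X=\zeta+\beta$. Then
$\sup|X|\le3R$ and $|X_1|\le R$. The conditioning changes (\ref{IA}) only
by a constant factor. Thus all moments of $\cI$ and $Y^*$ are bounded,
independently of $h$ and $T$.

The oscillation of $Y$ on $A_i$ is at most $(1+Y^*)\cI(A_i)$. The set
$A''=\bigcup_i(A_i\setminus A_i')$ has measure $h$. By (\ref{s1}),
\begin{align*}
&\Big|Y_1-y+\sum_i\int_{A_i'}V(Z_i+\beta_s,Y_{s_i},2-s)\,ds\Big|\\
&\qquad\le(1+Y^*)\Big(\cI(A'')+\cI\,\max_i\cI(A_i)^{1/2}\Big).
\end{align*}
The first inequality in (\ref{IA}) gives
$\sum_i\EE\,\cI(A_i)^2\le Ch^{1/2}$. So the right side has expectation at
most $Ch^{1/8}$. The variable $Z_i$ is independent of $(\beta,Y_{s_i})$. If
$|y|\le2T^{1/3}$, we may therefore apply (\ref{s3}) conditionally, on the
event $|Y_{s_i}-y|\le T^{1/3}$. The complementary events lie in
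$\{Y^*>T^{1/3}\}$, and by the moment bounds they contribute $o(1)$ in
total. Thus
$$
\pm\EE(Y_1-y)\ge c_1(1-h)-Ch^{1/8}-o(1)\ge c_1/2
$$
for a small fixed $h$ and large $T$. Let $c_0=c_1/4$. Since
$\EE(Y_1-y)^2\le C$,
$$
\frac{c_1}2\le c_0+K_0\,\PP\big(c_0\le\pm(Y_1-y)\le K_0\big)+\frac C{K_0}.
$$
For a large fixed $K_0$, this proves (\ref{steer}) for the auxiliary
process. Chebyshev's inequality proves (\ref{stay}) for it, at every height
$y$.

It follows that, for some realization of $\zeta$, the event in question has
probability at least a fixed $c>0$ for the path $\zeta+\sqrt2B$. Since
$|\zeta'|\le3R/h^2$ and $|U|\le C$, Lemma \ref{girs} transfers the lower
bounds to (\ref{back}). This proves (\ref{stay}) and (\ref{steer}).

\vskip .1in
{\bf Step 5. Smallness at large times}. Let $f\ge0$ be an integrable smooth
function with bounded derivatives. Call $f$ a \emph{majorant} if
$$
\limsup_{t\to\infty}\ \sup_{x,y}\big[\sqrt t\,u(\sqrt t\,x,y,t)-f(x)\big]\le0.
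$$
By (\ref{env}), $C(1+x^2)^{-1}$ is a majorant. Given a majorant $f$, let
$a$ solve
$$
a_t+aa_x=a_{xx},\qquad a(\cdot,1)=f.
$$
Let $\widetilde U$ be the rescaled version of $\widetilde u$. Then
$$
(\cD_T+a_x)(a-\widetilde U)=a_x\,(U-\widetilde U).
$$
We apply the Feynman--Kac formula to (\ref{back}) with $t_0=L$, and use
(\ref{nop}). For $L$ in a bounded range,
\begin{equation}\label{fk}
(a-U)(x,y,L)
=\EE\Big[e^{-\int_0^{L-1}a_x(X_s,L-s)\,ds}\,
(a-U)(X_{L-1},Y_{L-1},1)\Big]+O(T^{-1/6}).
\end{equation}
At time $1$ we have $a-U\ge-o(1)$ uniformly. Hence $\sqrt L\,a(\sqrt Lx,L)$
is again a majorant. Letting $L\to\infty$ and using Lemma \ref{hopf}, we
see that the self-similar profile $f_\kappa$ with $\kappa=\int f$ is a
majorant.

From now on let $\kappa$ be the infimum of $\int f$ over all majorants.
Since the profiles depend continuously on their mass, $f_\kappa$ is a
majorant. We show that $\kappa=0$.

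Suppose that $\kappa>0$, and put $c_*=\frac12\min_{[-1,1]}f_\kappa>0$. Let
$T$ be a good time. For an interval $J$ of integer length, define
$$
\Sigma(J)=\Big\{|x|\le1:\ \sup_{y\in J}U(x,y,1)>c_*\Big\}.
$$
On a vertical segment of length one,
$\sup|u|\le\|u\|_{L^2}+\|v_x\|_{L^2}+\|\om\|_{L^1}$. By Chebyshev's
inequality,
\begin{equation}\label{bad}
|\Sigma(J)|\le\sigma(J)\equiv
C\int_{\R\times J}\big[\sqrt T\,(u^2+v_x^2)+|\om|\big](x,y,T)\,dxdy.
\end{equation}
By (\ref{sharp}) and (\ref{far}), we have $\sigma(\R)\le C_2$ for a
constant $C_2$, and $\sigma(\{|y|>T^{1/5}\})\to0$. We now steer the
particle to an interval $J$ for which $\Sigma(J)$ is small.

Consider first the last part of its path. Let $2\le t_0\le4$ and
$|x|\le2R$. For $X=x+\sqrt2B$, the event
$\{\sup|X|\le3R,\ |X_{t_0-1}|\le1\}$ has probability at least $3c_2$, for
some $c_2>0$. By (\ref{IA}) and (\ref{ystar}), there is an integer $K_1$
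such that
$$
\PP\big(\sup|X|\le3R,\ Y^*>K_1-K_0\big)\le c_2.
$$
The density of $X_{t_0-1}$ is at most $1$. Call $y_*$ a \emph{target} if
$|\Sigma([y_*-K_1,y_*+K_1])|\le c_2$. If the starting height is within
$K_0$ of a target, then with probability at least $c_2$ the path ends in
$$
\mathcal E=\{(x,y):\ |x|\le1,\ U(x,y,1)\le c_*\}.
$$
By Lemma \ref{girs}, the particle (\ref{back}) does so with probability at
least some $p_1>0$.

By (\ref{bad}), every height is within distance $d=2K_1(C_2/c_2+1)$ of a
target. Fix an integer $n\ge d/c_0$. Given a large time $t$, choose a good
time $T\in[2^{-n-2}t,2^{-n-1}t]$. In the original variables, start a
backward particle at time $t$ from any point $(x,y)$ with $|x|\le\sqrt t$.
We apply Step 4 at the scales $t/2,\dots,t/2^n$ and use the Markov
property. There are two cases.

If $|y|\le T^{1/3}$, choose a target within distance $d$, and apply
(\ref{steer}) each time in the direction of this target. The distance to
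the target drops by at least $c_0$ per step until it is at most $K_0$, and
then it stays at most $K_0$.

If $|y|>T^{1/3}$, apply (\ref{stay}) each time. The height reached is at
least $T^{1/3}-nK_0$ in absolute value. For large $T$ it is itself a
target, by (\ref{bad}).

In both cases the particle lies in $\mathcal E$ at time $T$, after
rescaling, with probability at least $p_0^np_1$. Now use (\ref{fk}) with
$f=f_\kappa$ and $L=t/T\le2^{n+2}$. At time $1$, we have $a-U\ge c_*$ on
$\mathcal E$ and $a-U\ge-o(1)$ everywhere. The exponential factor is
bounded above and below. Hence there is $c>0$ such that
$$
\sqrt t\,u(\sqrt t\,x,y,t)\le f_\kappa(x)-c
$$
for $|x|\le1$, $y\in\R$ and all large $t$. Subtracting from $f_\kappa$ a
small bump supported in $(-1,1)$ produces a majorant of mass less than
$\kappa$. This contradiction shows that $\kappa=0$, that is,
$$
\limsup_{t\to\infty}\ \sqrt t\,\sup_{x,y}u(x,y,t)\le0.
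$$

The reflected field $(-u,v)(-x,y,t)$ solves (\ref{ns}) and has the same
value of $I$. Therefore $\sqrt t\,\|u(t)\|_\infty\to0$. Together with
(\ref{linf}), this gives
$$
\int_0^t\|\bu\|_\infty^2\,ds=o(\log t).
$$
By (\ref{hk}), $\|\bu(t)\|_{H^l}\le C_l(1+t)$ for every even $l$. Finally,
interpolation with (\ref{sharp}) gives
$$
\|\bu(t)\|_{H^k}\le C\|\bu(t)\|^{1-k/l}\|\bu(t)\|_{H^l}^{k/l}
\le C_l(1+t)^{-\frac14+\frac{5k}{4l}}.
$$
Taking $l$ large proves (\ref{concl}) and completes the proof of Theorem
\ref{main}.
\end{proof}

\vskip .3in
\appendix
\section{Classical facts}

We state here the standard results used above. The first is the multiplier
theorem of Coifman and Meyer \cite{CM}.

\begin{lemma}\label{cm}
Let $\mathcal B$ be a bilinear Fourier multiplier on $\R^2$ whose symbol is
homogeneous of degree zero and smooth on $\R^4\setminus\{0\}$. Then
$\|\mathcal B(f,g)\|+\|\mathcal B(g,f)\|\le C\|f\|\,\|g\|_\infty$.
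\end{lemma}

On a bounded interval $J$, the Gagliardo--Nirenberg inequality reads
\begin{equation}\label{gn}
\|f\|_{L^4(J)}^4\le C\|f\|_{L^1(J)}^2
\big(\|f'\|_{L^2(J)}^2+|J|^{-2}\|f\|_{L^2(J)}^2\big).
\end{equation}
On $\R$, Nash's inequality \cite{Nash} is
$\|f\|^6\le C\|f\|_1^4\|f'\|^2$. It turns the hypothesis of the next lemma
into a linear differential inequality for $\|n\|^{-4}$, from which the
conclusion follows.

\begin{lemma}\label{nash}
Let $n\ge0$ and $\int_\R n\,dx=\Gamma$. If
$\frac d{dt}\|n\|^2+\|n_x\|^2\le\alpha\|n\|^2$ on $[s,t]$ with
$\alpha\ge0$, then
$$
\|n(t)\|\le C\,\Gamma\,(t-s)^{-1/4}\exp\Big(\frac12\int_s^t\alpha\Big).
$$
\end{lemma}

The next lemma is due to Khas'minskii \cite{Kh}. It follows by ordering the
times in the $l$-fold integral and using the Markov property.

\begin{lemma}\label{khas}
Let $Z$ be a Markov process on $[t_1,t_2]$ and let $f\ge0$. Suppose that
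$\EE_{s,z}\int_s^{t_2}f(Z_t,t)\,dt\le\alpha$ for all starting times $s$ and
points $z$. Then
$\EE\big(\int_{t_1}^{t_2}f(Z_t,t)\,dt\big)^l\le l!\,\alpha^l$ for every
integer $l\ge1$.
\end{lemma}

For Girsanov's theorem and the Feynman--Kac formula, see \cite{KS}.
Girsanov's theorem and the Cauchy--Schwarz inequality give the following
comparison.

\begin{lemma}\label{girs}
For $i=1,2$, let $\PP_i$ be the law on $C([0,\tau])$ of the solution of
$dX=b_i\,ds+\sqrt2\,dB$ with $X_0=x$. Suppose that the $b_i$ are adapted
functionals of the path and $|b_i|\le b$. Then
$\PP_1(A)\le e^{b^2\tau}\,\PP_2(A)^{1/2}$ for every event $A$.
\end{lemma}

The last lemma follows from the Hopf--Cole formula \cite{Hopf}. Let
$\phi(x)=(4\pi)^{-1/2}e^{-x^2/4}$ and, for $\kappa\ge0$, let
$$
f_\kappa(x)=\frac{2(1-e^{-\kappa/2})\,\phi(x)}
{1-(1-e^{-\kappa/2})\int_{-\infty}^x\phi}.
$$

\begin{lemma}\label{hopf}
The function $t^{-1/2}f_\kappa(x/\sqrt t)$ solves $a_t+aa_x=a_{xx}$ and has
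mass $\kappa$. If $a$ is a solution with nonnegative, bounded and
integrable datum of mass $\kappa$, then
$\sqrt t\,a(\sqrt t\,x,t)\to f_\kappa(x)$ uniformly in $x$ as $t\to\infty$.
\end{lemma}

\end{document}
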